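\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The norm of correlated Gaussian matrices]{A short proof of the spectral norm bound for correlated Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bandeira--Boedihardjo bound on the spectral norm of a $d\times d$ Gaussian matrix with correlated entries, with the optimal factor $\sqrt{\log d}$ in place of $d^{\epsilon}$. Integration by parts and the Cauchy--Schwarz inequality, applied to $e^{tX/2}$, give a differential inequality for $\E\Tr e^{tX}$ from which the bound follows at once.
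\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random matrix in $M_{d}(\R)$ whose entries are centered and jointly Gaussian. We want to bound $\E\|X\|$ using the two parameters
\[\sigma(X)=\max\left(\|\E(X^{*}X)\|^{\frac12},\|\E(XX^{*})\|^{\frac12}\right),\qquad v(X)=\|\E(X\otimes X)\|^{\frac12}.\]
Here $\E(X\otimes X)$ is the covariance of the entries, that is, the linear map $B\mapsto\E[\langle X,B\rangle X]$ on $M_{d}(\R)$. The noncommutative Khintchine inequality \cite{LP,Tropp15} states that
\begin{equation}\label{nck}
\sigma(X)\lesssim\E\|X\|\lesssim\sqrt{\log(2d)}\,\sigma(X).
\end{equation}
A diagonal matrix with i.i.d.\ diagonal entries attains the upper bound, while a full matrix with i.i.d.\ entries attains the lower bound.

Building on work of Tropp \cite{Tropp18}, Bandeira and Boedihardjo \cite[Theorem 1.1]{BB} showed that the logarithm disappears when $v(X)$ is small:
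\begin{equation}\label{bb}
\E\|X\|\lesssim_{\epsilon}\sigma(X)+d^{\epsilon}v(X)\qquad\text{for all }\epsilon>0.
\end{equation}
Their proof combines a multilinear trace inequality with an analysis of crossing pair partitions. Bandeira, Boedihardjo and van Handel \cite{BBvH} lowered $d^{\epsilon}$ to $(\log d)^{3/2}$ by interpolating between $X$ and a free probability model. Recently, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite[Theorem 1.5]{BKNPW} reached $\sqrt{\log d}$ using operators on Fock space. Theirs is the simplest earlier proof that we know, and the closest to ours; we compare the two in Section \ref{comparison}.

The purpose of this paper is to give an elementary proof of the following form of \eqref{bb}.

\begin{theorem}\label{main1}
Every random matrix $X$ in $M_{d}(\R)$ with centered jointly Gaussian entries satisfies
\[\E\|X\|\leq 2\sigma(X)+2\sqrt{\log(2d)}\,v(X).\]
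\end{theorem}

Since $\sqrt{\log(2d)}\lesssim_{\epsilon}d^{\epsilon}$, this contains \eqref{bb}. It also contains the bound with the factor $(\log d)^{2}$ that is proved in \cite[Theorem 1.2]{BB} for coefficient matrices with nonnegative entries. (When $d=1$, note that $v(X)=\sigma(X)$.)

We deduce Theorem \ref{main1} from a statement about self-adjoint Gaussian series.

\begin{theorem}\label{main2}
Suppose that $A_{1},\ldots,A_{n}\in M_{d}(\R)$ are self-adjoint and that $\langle A_{k},A_{l}\rangle=0$ for $k\neq l$. Put
\[X=\sum_{k=1}^{n}g_{k}A_{k},\qquad\sigma=\left\|\sum_{k=1}^{n}A_{k}^{2}\right\|^{\frac12},\qquad v=\max_{k}\|A_{k}\|_{F},\]
where the $g_{k}$ are independent standard Gaussians. Then
\begin{equation}\label{mgf}
\E\Tr e^{tX}\leq d\exp\left(2\sigma t+\frac{v^{2}t^{2}}{2}\right)\qquad\text{for all }t\geq0,
\end{equation}
and consequently
\begin{equation}\label{top}
\E\lambda_{\max}(X)\leq 2\sigma+v\sqrt{2\log d}.
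\end{equation}
\end{theorem}

\begin{remark}
Neither constant in \eqref{top} can be lowered; see Section \ref{independent}. By Markov's inequality, \eqref{mgf} also gives $\mathbb{P}(\lambda_{\max}(X)\geq2\sigma+s)\leq de^{-s^{2}/(2v^{2})}$ for $s\geq0$, provided that $v>0$.
\end{remark}

\subsection{Comparison with earlier proofs}\label{comparison}

The proof in \cite{BKNPW} replaces $X$ by an operator on the space of vector-valued polynomials in $g_{1},\ldots,g_{n}$. In the Hermite basis, this operator splits into a creation part and an annihilation part. The commutation relations bound its restrictions to polynomials of low degree. These bounds control the trace moments of $X$, and the moment method then controls the norm.

We keep one ingredient of that argument. Lemma \ref{estimate} below is their estimate for the creation part, written as an integration by parts, and the rearrangement of indices in its proof is the one in \cite[Proposition 1.3]{BKNPW}. The identity in the lemma is a case of the classical formula for the variance of a Gaussian divergence, known as the Skorokhod isometry or the second order Stein formula \cite{Stein,BZ}.

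Our contribution is the observation that one application of this estimate, to the matrix $e^{tX/2}$, is enough. All the quantities that appear are then controlled by $\varphi(t)=\E\Tr e^{tX}$ and its derivative, and we obtain
\begin{equation}\label{ode}
\varphi'(t)^{2}\leq4\sigma^{2}\varphi(t)^{2}+v^{2}t\,\varphi(t)\varphi'(t).
\end{equation}
This removes the Hermite polynomials, the operator model, the truncation by degree and the moment method. It also yields the optimal constants in \eqref{top}. Section \ref{proofs} uses only Gaussian integration by parts, the inequalities of Cauchy--Schwarz and Jensen, and the formula for the derivative of the matrix exponential.

Bounding $\lambda_{\max}$ through the trace exponential is due to Ahlswede and Winter \cite{AW}. Differential inequalities for $\varphi$, in the style of Herbst's argument, were used for matrix concentration in \cite{MJCFT}. Bahmani \cite{Bahmani} recently derived differential inequalities for $\E\log\Tr e^{tX}$ from a first order integration by parts; for Wigner matrices his bounds lose a factor $\sqrt{\log\log d}$. We have not found \eqref{mgf} or \eqref{ode} in the literature.

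\subsection*{Notation}
The space $M_{d}(\R)$ of real $d\times d$ matrices carries the inner product $\langle A,B\rangle=\Tr(AB^{*})$, with norm $\|A\|_{F}$. The spectral norm is $\|A\|$, and $\lambda_{\max}(A)$ is the largest eigenvalue of a self-adjoint $A$. The symbol $\lesssim$ hides a universal constant, $\lesssim_{\epsilon}$ hides a constant depending only on $\epsilon$, and $\sim$ means that $\lesssim$ holds in both directions. The canonical basis of $\R^{d}$ is $e_{1},\ldots,e_{d}$.

\section{Guiding Examples}

Nothing in this section is needed for the proofs.

\subsection{Independent entries}\label{independent}
Let $X$ be self-adjoint, with independent entries $X_{ij}\in\R$ of law $\mathcal{N}(0,b_{ij}^{2})$ for $i\leq j$, and put $b_{ji}=b_{ij}$. The coefficients $b_{ii}e_{i}e_{i}^{T}$ and $b_{ij}(e_{i}e_{j}^{T}+e_{j}e_{i}^{T})$, for $i<j$, are orthogonal. So \eqref{top} gives
\[\E\lambda_{\max}(X)\leq2\max_{i}\left(\sum_{j=1}^{d}b_{ij}^{2}\right)^{\frac12}+2\sqrt{\log d}\,\max_{i,j}|b_{ij}|,\]
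a form of the inequality of Bandeira and van Handel \cite{BvH}.

Two special cases show that the constants in \eqref{top} are optimal. If all $b_{ij}=1$, then $\sigma=\sqrt{d}$, $v\leq\sqrt2$ and $\E\lambda_{\max}(X)=(2+o(1))\sqrt{d}$. If $(b_{ij})$ is the identity matrix, then $\sigma=v=1$ and $\E\lambda_{\max}(X)=(1+o(1))\sqrt{2\log d}$.

\subsection{Subspaces and glued entries}
The threshold in the next corollary was predicted in \cite[Section 2.1]{BB}. It also follows from \cite{BKNPW}.

\begin{corollary}\label{subspace}
Let $X$ be a standard Gaussian vector in a subspace $\mathcal{M}\subset M_{d}(\R)$ of dimension at least $d\log(2d)$. Then $\E\|X\|\sim\sigma(X)$.
\end{corollary}
\begin{proof}
The covariance of $X$ is an orthogonal projection, so $v(X)=1$. Moreover, $d\,\sigma(X)^{2}\geq\E\|X\|_{F}^{2}=\dim\mathcal{M}\geq d\log(2d)$. Hence $\E\|X\|\leq4\sigma(X)$ by Theorem \ref{main1}. The lower bound is in \eqref{nck}.
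\end{proof}

For instance, divide the $d^{2}$ positions of a matrix into classes of size $r$, and fill each class with one standard Gaussian, independently for different classes. The result is $\sqrt{r}$ times a standard Gaussian vector in a subspace of dimension $d^{2}/r$. Thus $\E\|X\|\sim\sigma(X)$ whenever $r\leq d/\log(2d)$.

\section{Proof of the main theorem}\label{proofs}

Write $\partial_{k}=\partial/\partial g_{k}$. Call a function of $g=(g_{1},\ldots,g_{n})$ \emph{tame} if it is smooth and if it and each of its partial derivatives is $O(e^{C\|g\|_{2}})$ for some $C$. For tame $f$, Gaussian integration by parts reads $\E[g_{k}f]=\E[\partial_{k}f]$. Taking $f=\langle U,V\rangle$, where $U$ and $V$ are tame and matrix-valued, we get
\begin{equation}\label{ibp}
\E\langle g_{k}U-\partial_{k}U,\,V\rangle=\E\langle U,\,\partial_{k}V\rangle.
\end{equation}

\subsection{An estimate}
In this subsection and the next, $A_{k}$, $X$, $\sigma$ and $v$ are as in Theorem \ref{main2}.

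\begin{lemma}\label{estimate}
Let $Y$ be a tame function with values in $M_{d}(\R)$. Put $Y_{k}=\partial_{k}Y$ and $R=\sum_{k}A_{k}(g_{k}Y-Y_{k})$. Then
\[\E\|R\|_{F}^{2}\leq\sigma^{2}\,\E\|Y\|_{F}^{2}+v^{2}\sum_{k}\E\|Y_{k}\|_{F}^{2}.\]
\end{lemma}
\begin{proof}
We have $\partial_{k}R=A_{k}Y+\sum_{l}A_{l}(g_{l}Y_{k}-\partial_{l}Y_{k})$. Applying \eqref{ibp} first in $g_{k}$ and then in $g_{l}$,
\[\E\|R\|_{F}^{2}=\sum_{k}\E\langle A_{k}Y,\partial_{k}R\rangle=\E\sum_{k}\|A_{k}Y\|_{F}^{2}+\E\sum_{k,l}\langle A_{k}Y_{l},A_{l}Y_{k}\rangle.\]
The first sum on the right is $\langle\sum_{k}A_{k}^{2}Y,Y\rangle\leq\sigma^{2}\|Y\|_{F}^{2}$. For the second, let $T_{abce}=\sum_{k}(A_{k})_{ab}(Y_{k})_{ce}$. By Cauchy--Schwarz,
\begin{equation}\label{crossing}
\sum_{k,l}\langle A_{k}Y_{l},A_{l}Y_{k}\rangle=\sum_{a,b,c,e}T_{abce}T_{acbe}\leq\sum_{a,b,c,e}T_{abce}^{2}=\sum_{k,l}\langle A_{k},A_{l}\rangle\langle Y_{k},Y_{l}\rangle.
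\end{equation}
As the $A_{k}$ are orthogonal, this is at most $v^{2}\sum_{k}\|Y_{k}\|_{F}^{2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Recall Duhamel's formula
\[\partial_{k}e^{tX}=t\int_{0}^{1}e^{stX}A_{k}e^{(1-s)tX}\,ds.\]
Iterating it shows that $e^{tX}$ is tame. Fix $t\geq0$, let $Y=e^{tX/2}$, and define $Y_{k}$ and $R$ as in Lemma \ref{estimate}. The function $\varphi(t)=\E\Tr e^{tX}$ satisfies
\[\varphi(t)=\E\|Y\|_{F}^{2},\qquad\varphi'(t)=\E\Tr(Xe^{tX})=\E\langle Y,XY\rangle,\]
by dominated convergence. Since $A_{k}$ is self-adjoint and $\sum_{k}A_{k}Y_{k}=XY-R$, equation \eqref{ibp} gives
\[\E\langle R,Y\rangle=\sum_{k}\E\langle A_{k}Y,Y_{k}\rangle=\E\langle Y,XY-R\rangle,\]
that is,
\begin{equation}\label{first}
\varphi'(t)=2\,\E\langle R,Y\rangle.
\end{equation}
Next, by Duhamel's formula and Cauchy--Schwarz,
\begin{align*}
\|Y_{k}\|_{F}^{2}&\leq\frac{t^{2}}{4}\int_{0}^{1}\left\|e^{stX/2}A_{k}e^{(1-s)tX/2}\right\|_{F}^{2}ds\\
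&=\frac{t^{2}}{4}\int_{0}^{1}\Tr\left(A_{k}e^{stX}A_{k}e^{(1-s)tX}\right)ds=\frac{t}{4}\,\partial_{k}\Tr(A_{k}e^{tX}).
\end{align*}
Taking expectations, integrating by parts and summing over $k$, we obtain
\begin{equation}\label{second}
\sum_{k}\E\|Y_{k}\|_{F}^{2}\leq\frac{t}{4}\,\E\Tr(Xe^{tX})=\frac{t}{4}\,\varphi'(t).
\end{equation}
Now \eqref{first}, Cauchy--Schwarz, Lemma \ref{estimate} and \eqref{second} yield
\[\varphi'(t)^{2}\leq4\varphi(t)\,\E\|R\|_{F}^{2}\leq4\sigma^{2}\varphi(t)^{2}+v^{2}t\,\varphi(t)\varphi'(t).\]
So $x=\varphi'(t)/\varphi(t)$ satisfies $x(x-v^{2}t)\leq4\sigma^{2}$, which forces $x\leq2\sigma+v^{2}t$. Integrating from $\varphi(0)=d$ proves \eqref{mgf}. Finally, by Jensen's inequality, for every $t>0$,
\[\E\lambda_{\max}(X)\leq\frac{\log\varphi(t)}{t}\leq2\sigma+\frac{v^{2}t}{2}+\frac{\log d}{t}.\]
The infimum over $t$ gives \eqref{top}.\qed

\subsection{Proof of Theorem \ref{main1}}
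Diagonalizing the covariance $\E(X\otimes X)$, we may write $X=\sum_{k}g_{k}A_{k}$ in distribution, where the $A_{k}$ are orthogonal eigenvectors and the $\|A_{k}\|_{F}^{2}$ are the corresponding eigenvalues. In particular, $\max_{k}\|A_{k}\|_{F}=v(X)$. The $2d\times2d$ matrices
\[\widetilde{A}_{k}=\begin{bmatrix}0&A_{k}\\A_{k}^{*}&0\end{bmatrix}\]
are self-adjoint and orthogonal, and they satisfy
\[\left\|\sum_{k}\widetilde{A}_{k}^{2}\right\|^{\frac12}=\sigma(X),\qquad\max_{k}\|\widetilde{A}_{k}\|_{F}=\sqrt2\,v(X),\qquad\lambda_{\max}\left(\sum_{k}g_{k}\widetilde{A}_{k}\right)=\|X\|.\]
Applying \eqref{top} to them completes the proof.\qed

\begin{remark}
In the proof of Theorem \ref{main2}, orthogonality and the value of $v$ are used only to bound the left side of \eqref{crossing}. For arbitrary self-adjoint $A_{k}\in M_{d}(\R)$, let $\kappa^{2}$ be the largest eigenvalue of the block matrix $(A_{l}A_{k})_{k,l}$; this is the parameter introduced in \cite{BKNPW}. Treating one column of the $Y_{k}$ at a time shows that the left side of \eqref{crossing} is at most $\kappa^{2}\sum_{k}\|Y_{k}\|_{F}^{2}$. Hence \eqref{mgf} holds with $\kappa$ in place of $v$. Since $e^{t\|X\|}\leq\Tr e^{tX}+\Tr e^{-tX}$, it follows that
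\[\E\|X\|\leq2\sigma+\kappa\sqrt{2\log(2d)}.\]
For real coefficients and $d\geq2$, this recovers the bound $2\sigma+6\kappa\sqrt{\log d}$ of \cite[Theorem 1.5]{BKNPW}, with $6$ replaced by $2$.
\end{remark}

\end{document}
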